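\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}

\newcommand{\cf}{\mathrel{\Box\!\!\rightarrow}}
\newcommand{\CO}{\mathcal{CO}}
\newcommand{\PCO}{\mathcal{PCO}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\SET}[1]{\mathbf{#1}}

\title{Rescaling and definability in causal multiteam semantics: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \cite{BarSan2023}, Barbero and Sandu proved that a nonempty class of causal multiteams is definable in their infinitary language $\PCO^\omega$ exactly when it contains the empty causal multiteams and is closed under rescaling. We give a self-contained proof from two short lemmas. One induction yields both closure conditions, and one finite list of probabilities identifies both the distribution and the causal laws. The proof also shows that the defining formula needs no selective implication, and that sets of finitary formulas define the same classes.
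\end{abstract}

\section{Introduction}

The ``ladder of causation'' of Pearl and Mackenzie \cite{PeaMac2018} sorts causal questions into three kinds: about associations, about the effects of actions, and about what would have happened in other circumstances. Barbero and Sandu \cite{BarSan2023} interpret all three over \emph{causal multiteams}, which are finite tables of data equipped with structural equations. Their characterization theorem says that the language $\PCO^\omega$ expresses precisely those properties that hold of empty tables and depend only on the equations and on the relative frequencies of the rows.

Their proof, the only one we know of, goes through nine lemmas. To obtain the closure conditions, it transfers results from causal teams to causal multiteams, constructs common multiples of multiteams, and treats the empty multiteams separately. To obtain definability, it describes the distribution by one formula and the equations by another, $\Phi^\F$. The correctness of $\Phi^\F$ is obtained by adapting a theorem of Barbero and Yang \cite[Theorem 3.4]{BarYan2022}. The same formula appears in Barbero and Virtema's axiomatization of the finitary language \cite{BarVir2023}; for the expressive power of the finitary languages, see \cite{BarVir2024}.

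We replace this apparatus with two remarks. First, observations and interventions act linearly on the multiplicities of rows, so they keep proportional tables proportional. Secondly, if all variables other than $V$ are set to values $\SET w$, the resulting distribution of $V$ varies with $\SET w$ just when $V$ is endogenous, and then it displays the equation for $V$. So the equations can be read off from probabilities, and need no formula of their own.

Several ingredients are borrowed. We define a class by a disjunction of characteristic formulas, with one probabilistic statement for each assignment, as is done in \cite{BarSan2023} following \cite{BarYan2022,YanVaa2016}. Reading an equation off the interventions on all other variables is familiar from Halpern \cite{Hal2000} and is used in $\Phi^\F$. Recognizing endogenous variables by their response to such interventions underlies the formula $\varphi_{End}$ of \cite{BarVir2023}. Closure under scalar multiplication is also used, without causal structure, by Gr\"adel and Wilke \cite{GraWil2022}. Our contribution is the shorter argument, which depends on no result from these papers.

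\medskip
\noindent\textbf{Structure of the paper.} Section \ref{sec: prelim} recalls the definitions of \cite{BarSan2023}. Section \ref{sec: theorem} states the theorem and introduces the characteristic formulas. The whole proof is in section \ref{sec: proof}. Section \ref{sec: resources} draws two consequences about the resources needed for definability.

\section{Semantic preliminaries}\label{sec: prelim}

\subsection{Causal multiteams}

We fix a \textbf{signature} $\sigma$: a finite nonempty set $Dom$ of variables, each with a finite nonempty range $Ran(V)$. The tuple of all variables is $\SET W$, and $\SET W_V$ is this tuple with $V$ left out. The range of a tuple is the product of the ranges of its members. An \textbf{assignment} gives each variable a value in its range, and $\B_\sigma$ is the finite set of assignments. A \textbf{row} is an assignment labelled by a natural number, its \emph{key}. A \textbf{multiteam} is a finite set of rows with distinct keys.

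A \textbf{function component} $\F$ gives a \emph{non-constant} function $\F_V: Ran(\SET W_V)\to Ran(V)$ to each of certain variables $V$, called \textbf{endogenous}. The other variables are \textbf{exogenous}. As in \cite{BarSan2023}, we consider only recursive $\F$: the graph with an arrow from $X$ to $V$ whenever $\F_V$ depends on $X$ is acyclic. A \textbf{causal multiteam} is a pair $T=(T^-,\F)$, where $T^-$ is a multiteam all of whose rows satisfy the equations $V=\F_V(\SET W_V)$. We write $|T|$ for the number of rows and $\#(s,T)$ for the number of rows with assignment $s$. We call $T$ \textbf{empty} if $|T|=0$. There are countably many rows and finitely many function components, hence countably many causal multiteams.

A conjunction $\SET X=\SET x$ of equalities is \textbf{consistent} if it does not give two different values to one variable. In that case, let $s^\F_{\SET X=\SET x}$ be the assignment that gives $\SET X$ the values $\SET x$, agrees with $s$ on the exogenous variables outside $\SET X$, and satisfies the equations of the endogenous variables outside $\SET X$. It exists and is unique by recursivity. The \textbf{intervention} $T_{\SET X=\SET x}$ is obtained by applying $s\mapsto s^\F_{\SET X=\SET x}$ to each row, keeping its key, and deleting from $\F$ the functions of the variables in $\SET X$.

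\subsection{Events and their probabilities}

Events are described by the language $\CO$:
\[
\alpha ::= Y=y \mid Y\neq y \mid \alpha\land\alpha \mid \alpha\lor\alpha \mid \alpha\supset\alpha \mid \SET X=\SET x\cf\alpha .
\]
The \textbf{observation} $T^\alpha$ retains $\F$ and the rows $r$ of $T$ such that $(\{r\},\F)\models\alpha$. Satisfaction is given by these clauses:
\begin{itemize}
\item $T$ satisfies a literal $Y=y$ or $Y\neq y$ iff each of its rows does.
\item $T\models\varphi\land\psi$ iff $T\models\varphi$ and $T\models\psi$.
\item $T\models\alpha\lor\beta$ iff $T^-=T_1^-\cup T_2^-$ for some $T_1^-,T_2^-$ with $(T_1^-,\F)\models\alpha$ and $(T_2^-,\F)\models\beta$.
\item $T\models\alpha\supset\varphi$ iff $T^\alpha\models\varphi$.
\item $T\models\SET X=\SET x\cf\varphi$ iff $\SET X=\SET x$ is inconsistent or $T_{\SET X=\SET x}\models\varphi$.
\end{itemize}
No clause inspects the keys. Hence whether $(\{r\},\F)\models\alpha$ depends only on $\F$ and the assignment of $r$.\footnote{Formally, by induction on $\alpha$, satisfaction is unaffected by an injective renaming of keys, since such a renaming commutes with unions, interventions and (by the inductive hypothesis for the antecedent) observations.}

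For nonempty $T$, the \textbf{probability} of $\alpha$ is $P_T(\alpha)=|T^\alpha|/|T|$. The \textbf{atomic formulas} are the literals and the probabilistic atoms $\Pr(\alpha)\vartriangleright\epsilon$ and $\Pr(\alpha)\vartriangleright\Pr(\beta)$, where $\alpha,\beta\in\CO$, $\epsilon\in[0,1]\cap\mathbb Q$, and $\vartriangleright$ is $\geq$ or $>$. With $\eta$ atomic, the language $\PCO$ is given by
\[
\varphi ::= \eta \mid \varphi\land\varphi \mid \varphi\sqcup\varphi \mid \alpha\supset\varphi \mid \SET X=\SET x\cf\varphi ,
\]
and $\PCO^\omega$ also admits countable disjunctions $\bigsqcup_{i\in I}\varphi_i$.\footnote{It does not matter whether these may be nested. Lemma \ref{lem: preservation} allows nesting, while our defining formulas use a single, outermost infinite disjunction.} Two further clauses are needed:
\begin{itemize}
\item $T$ satisfies a probabilistic atom iff $T$ is empty or the inequality holds with $P_T$ in place of $\Pr$.
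\item $T$ satisfies a disjunction formed with $\sqcup$ or $\bigsqcup$ iff it satisfies some disjunct.
\end{itemize}

\section{The characterization of the infinitary language}\label{sec: theorem}

Two causal multiteams are \textbf{rescalings} of each other, $S\sim T$, if they have the same function component and either both are empty or $\#(s,S)/|S|=\#(s,T)/|T|$ for all $s\in\B_\sigma$. Equivalently, they have the same function component and, for some $q>0$,
\begin{equation}\label{eq: proportional}
\#(s,S)=q\cdot\#(s,T)\qquad\text{for all } s\in\B_\sigma .
\end{equation}
Indeed, summing \eqref{eq: proportional} over $s$ gives $|S|=q|T|$. A class $\K$ is \textbf{closed under rescaling} if $T\in\K$ and $S\sim T$ imply $S\in\K$. It is \textbf{definable} in a language if it is the class of models of some set of formulas of that language.

\begin{teo}[Barbero and Sandu \cite{BarSan2023}]\label{thm: main}
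Let $\K$ be a nonempty class of causal multiteams of signature $\sigma$. Then $\K$ is definable in $\PCO^\omega$ if and only if it is closed under rescaling and contains every empty causal multiteam of signature $\sigma$. In that case a single formula defines it.
\end{teo}

We handle the two closure conditions together by writing
\[
S\preceq T\quad\text{iff}\quad S\text{ is empty or }S\sim T .
\]
For nonempty $\K$, they amount to saying that $S\preceq T\in\K$ implies $S\in\K$.

The characteristic formulas use the finite set $\E$ of \textbf{test events}
\[
\SET W=\SET u \qquad\text{and}\qquad \SET W_V=\SET w\cf V=v ,
\]
where $\SET u\in Ran(\SET W)$, $V\in Dom$, $\SET w\in Ran(\SET W_V)$ and $v\in Ran(V)$.\footnote{If $V$ is the only variable, it is necessarily exogenous, and we read a counterfactual with empty antecedent as its consequent.} For nonempty $T$ we put
\[
\chi_T:\quad \bigwedge_{\alpha\in\E}\Pr(\alpha)\geq P_T(\alpha).
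\]
This is a $\PCO$ formula, because each $P_T(\alpha)$ is a rational number in $[0,1]$. For empty $T$, we let $\chi_T$ be a fixed atom $\Pr(X=x)>1$.

As an illustration, take Boolean variables $X,Y$ and three rows with values $(0,0)$, $(1,1)$, $(1,1)$. The table lists three function components compatible with these rows, and the probabilities they give to four of the tests.
\begin{center}\small
\begin{tabular}{|c|c|c|c|c|}
\hline
Equations & $X{=}0\cf Y{=}1$ & $X{=}1\cf Y{=}1$ & $Y{=}0\cf X{=}1$ & $Y{=}1\cf X{=}1$\\
\hline
none & $2/3$ & $2/3$ & $2/3$ & $2/3$\\
$Y:=X$ & $0$ & $1$ & $2/3$ & $2/3$\\
$X:=Y$ & $2/3$ & $2/3$ & $0$ & $1$\\
\hline
\end{tabular}
\end{center}
An exogenous variable keeps its distribution under these interventions, while an endogenous one follows its equation.

\section{Proof of the characterization theorem}\label{sec: proof}

\begin{lem}[Preservation]\label{lem: preservation}
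If $S\preceq T$, then $S$ satisfies every $\PCO^\omega$ formula that $T$ satisfies.
\end{lem}

\begin{proof}
Let $S',T'$ result from applying the same observation, or the same intervention, to $S$ and $T$. We claim that $S'\preceq T'$. If $S$ is empty, so is $S'$. Otherwise $S$ and $T$ share a function component $\F$ and satisfy \eqref{eq: proportional}. Then $S'$ and $T'$ share a function component too, and their rows are obtained by applying one and the same partial map $f$ on $\B_\sigma$, discarding the rows where it is undefined. (For an observation $\alpha$, $f$ is the identity on the assignments that satisfy $\alpha$ under $\F$; for an intervention, $f(s)=s^\F_{\SET X=\SET x}$.) So, for every $t\in\B_\sigma$,
\[
\#(t,S')=\sum_{f(s)=t}\#(s,S)=q\sum_{f(s)=t}\#(s,T)=q\cdot\#(t,T'),
\]
which proves the claim. Summing over $t$ also gives $|S^\alpha|=q|T^\alpha|$. Hence, when $S$ is nonempty, $P_S(\alpha)=P_T(\alpha)$ for all $\alpha\in\CO$.

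Now use induction on the formula, for all pairs $S\preceq T$ at once. An empty $S$ satisfies every atomic formula. A nonempty $S$ satisfies the same atomic formulas as $T$, because $P_S=P_T$ and a literal holds iff it has probability $1$. The steps for $\land$, $\sqcup$ and $\bigsqcup$ are immediate. For $\supset$ and $\cf$, apply the inductive hypothesis to $S'\preceq T'$; a counterfactual with inconsistent antecedent holds in any case.
\end{proof}

\begin{lem}[Characteristic formulas]\label{lem: characteristic}
We have $T\models\chi_T$, and $S\models\chi_T$ implies $S\preceq T$.
\end{lem}

\begin{proof}
The first statement holds by definition. Let $S\models\chi_T$. We may assume that $S$ is nonempty, and then so is $T$, since no probability exceeds $1$. The tests fall into groups: one group as $\SET u$ varies and, for each $V$ and $\SET w$, one group as $v$ varies. Each row satisfies exactly one test in each group, so the probabilities in a group add up to $1$, both in $S$ and in $T$. The inequalities $P_S(\alpha)\geq P_T(\alpha)$, for $\alpha\in\E$, are therefore equalities.

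It remains to see that the probabilities of the tests determine a nonempty $T=(T^-,\F)$ up to rescaling. The first group gives the ratios $\#(s,T)/|T|$. For the other groups, the definition of intervention gives
\[
P_T(\SET W_V=\SET w\cf V=v)=
\begin{cases}
P_T(V=v) & \text{if $V$ is exogenous,}\\
1 & \text{if $V$ is endogenous and $\F_V(\SET w)=v$,}\\
0 & \text{if $V$ is endogenous and $\F_V(\SET w)\neq v$.}
\end{cases}
\]
The functions $\F_V$ are non-constant. Thus $V$ is endogenous iff, for some $v$, this number varies with $\SET w$; and then $\F_V(\SET w)$ is the unique $v$ for which it equals $1$. So $\F$ is determined as well, and $S\sim T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
$\Rightarrow$) If $\K$ is definable, then $S\preceq T\in\K$ implies $S\in\K$ by lemma \ref{lem: preservation}. As $\K$ is nonempty, this gives both closure conditions.

$\Leftarrow$) Since $\K$ is countable, $\bigsqcup_{T\in\K}\chi_T$ is a $\PCO^\omega$ formula. By lemma \ref{lem: characteristic}, every member of $\K$ satisfies it, and any $S$ that satisfies it has $S\preceq T$ for some $T\in\K$. The closure conditions then give $S\in\K$.
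\end{proof}

\section{The resources needed for definability}\label{sec: resources}

The normal form of \cite{BarSan2023} has three kinds of building blocks: conditional probability statements, unconditional \emph{do} expressions, and Pearl counterfactuals. In the infinitary language, conditioning can be dropped altogether.

\begin{cor}
Every satisfiable $\PCO^\omega$ formula is equivalent to a countable disjunction of finite conjunctions of formulas of the forms $\Pr(\SET X=\SET x)\vartriangleright\epsilon$ and $\SET W_V=\SET w\cf\Pr(V=v)\geq\epsilon$.
\end{cor}

\begin{proof}
If $\K$ is the class of its models, the formula is equivalent to $\bigsqcup_{T\in\K}\chi_T$. An intervention maps rows bijectively to rows, so $\Pr(\SET W_V=\SET w\cf V=v)\geq\epsilon$ is equivalent to $\SET W_V=\SET w\cf\Pr(V=v)\geq\epsilon$.
\end{proof}

The first two rungs of the ladder suffice here because the language can mention every variable, exogenous ones included. With hidden variables the rungs are distinct \cite{IbeIca2020}.

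A class can also be defined by excluding its non-members one at a time, a device used for teams in \cite{YanVaa2016,BarYan2022}. This takes many formulas, but each of them is finitary.

\begin{cor}
Every nonempty class $\K$ definable in $\PCO^\omega$ is definable by a set of $\PCO$ formulas.
\end{cor}

\begin{proof}
Each $T\notin\K$ is nonempty, so we can form $\theta_T:\ \bigsqcup_{\alpha\in\E}\Pr(\alpha)>P_T(\alpha)$, which is false in $T$. Suppose it is also false in some $S\in\K$. Then $S$ is nonempty and $T\models\chi_S$, so $T\preceq S$ by lemma \ref{lem: characteristic}. This gives $T\in\K$, a contradiction. Hence $\{\theta_T\mid T\notin\K\}$ defines $\K$.
\end{proof}

This is compatible with the argument of \cite{BarSan2023} that an expressively complete language must be uncountable, since that argument concerns definability by single formulas.

\section{Conclusions}

We have seen that the characterization of $\PCO^\omega$ rests on two facts: observations and interventions preserve proportionality, and finitely many probabilities determine a nonempty causal multiteam up to rescaling. Together, the two lemmas show that $S\preceq T$ holds iff $S\models\chi_T$, iff $S$ satisfies every formula true in $T$. The infinitary disjunction is needed only to gather the formulas $\chi_T$ into one.

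\end{document}
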